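# A short proof of the Mitsche–Prałat theorem on the hyperbolicity of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitsche and Prałat determined the Gromov hyperbolicity of $G(n,p)$ for most $p$ with $np\gg\log^5 n/(\log\log n)^2$. We give a short proof of their whole theorem. It uses one elementary path count, the inequalities of Harris and Janson, and the second moment method. The proof works for $np\ge\log^3 n$, and it replaces their constant $1/16$ by the sharp threshold. A brief addendum treats the range they left open, where the hyperbolicity turns out to take a half-integer value.

## 1. Results

Let $G$ be a connected graph with distance $\rho$. Its *hyperbolicity* $\delta(G)$ is the least $\delta$ such that, for all vertices $u,v,x,y$, the two largest of the sums
$$\rho(u,v)+\rho(x,y),\qquad \rho(u,x)+\rho(v,y),\qquad \rho(u,y)+\rho(v,x)$$
differ by at most $2\delta$. From now on $G\sim G(n,p)$ and $d=np$. Logarithms are natural, and "a.a.s." means with probability tending to $1$.

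**Theorem 1.** *Suppose that $d\ge\log^3 n$, that $n^2(1-p)\to\infty$, and that the integer $j=j(n)\ge2$ satisfies*
$$d^j/n-2\log n\to\infty,\qquad d^{j-1}\le 3n\log n.\tag{1}$$
*Then a.a.s. $G$ is connected and the following hold.*

* **(a)** *If $j$ is odd, then $\delta(G)=(j-1)/2$.*
* **(b)** *If $j$ is even, then $j/2-1\le\delta(G)\le j/2$.*
* **(c)** *If $j$ is even and $j\log d-d^{j-1}/n\to\infty$, then $\delta(G)=j/2$.*

*Suppose instead that $n^2(1-p)\to 2c$, where $0\le c<\infty$.*

* **(d)** *The probabilities that $\delta(G)$ equals $0$, $\frac12$ and $1$ tend to $e^{-c}$, $ce^{-c}$ and $1-(1+c)e^{-c}$, respectively.*

### Previous work

The best previous result is Theorem 1.1 of Mitsche and Prałat [8]. With $\bar d=(n-1)p$, it assumes $\bar d\gg\log^5n/(\log\log n)^2$ in (a)–(c), and it gives (c) only when $\bar d^{\,j-1}\le\frac1{16}n\log n$.

Theorem 1 contains their theorem. They take $j$ to be the smallest integer with $\bar d^{\,j}/n-2\log n\to\infty$, and they state and use this minimality in the form $\bar d^{\,j-1}\le(2+o(1))n\log n$. Then $j=o(\log n)$ and $d^{j-1}\sim\bar d^{\,j-1}$, so (1) holds. Since (1) gives $j\log d\ge\log n$, their condition with $\frac1{16}$ implies the condition in (c). Their parts (i), (ii), (iii) therefore follow from (c), (b), (a). Their parts (iv) and (v) are (d) with $c>0$ and $c=0$.

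I know of no other proof of their theorem. Related work treats bounded average degree [9], averaged notions of hyperbolicity [3], and long geodesic cycles [7].

### What is new

As in [8], the lower bound comes from a second moment count of cycles with four equally spaced corners, opposite corners being far apart in $G$. In [8] this takes a seven-part expansion lemma, a breadth-first exposure process with 24 conditions, and a second moment calculation with eight cases. The upper bound there quotes Bollobás's theorem on the diameter [1].

Here no neighbourhoods are explored. Harris's inequality separates the presence of a cycle from the absence of shortcuts. Pairs of cycles then need to be classified only by their number of common diagonals. One count (Lemma 3) supplies all the estimates, including the diameter bound. The complete proof of Theorem 1 is in Sections 2–5.

Mitsche and Prałat left open the value of $\delta(G)$ in case (b). The same estimates show that (c) is sharp and describe what happens beyond it.

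**Theorem 2.** *Under the hypotheses of Theorem 1(b), let $j\ge4$ and put $\lambda=d^{j-1}/n$.*

* **(a)** *If $\lambda-j\log d\to\infty$, then a.a.s. $\delta(G)\le (j-1)/2$.*
* **(b)** *A.a.s., either $\operatorname{diam}G=j$ and $\delta(G)\ge(j-1)/2$, or $\operatorname{diam}G<j$ and $\delta(G)=j/2-1$. If $2\log n-\lambda\to\infty$, then a.a.s. the first alternative holds.*

For example, if $d^3=\frac32 n\log n$, then a.a.s. $\delta(G)=3/2$. Theorem 2 is proved in Section 6 and is not needed for Theorem 1.

### Tools

We identify paths and cycles with their edge sets. We use three standard inequalities.

* **Harris's inequality** [4]. In $G(n,p)$, two decreasing events are positively correlated. An increasing event and a decreasing event are negatively correlated.
* **Janson's inequality** [6, Theorem 2.18(ii)]. Let $\mathcal F$ be a family of nonempty edge sets. Put $\mu=\sum_{P\in\mathcal F}p^{|P|}$ and $\Delta=\sum p^{|P\cup Q|}$, summed over ordered pairs of distinct $P,Q\in\mathcal F$ with a common edge. The probability that $G$ contains no member of $\mathcal F$ is at most $\exp(-\mu^2/(\mu+\Delta))$.
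* **The second moment inequality.** If $X\ge0$ and $\mathbb EX>0$, then $\Pr(X>0)\ge(\mathbb EX)^2/\mathbb EX^2$.

## 2. Counting paths

Except in the proof of Theorem 1(d), we assume the hypotheses of (a)–(c) on $d$, $p$ and $j$ stated in the first sentence of Theorem 1, and we take $n$ large. By (1), $j=O(\log n/\log\log n)$. Hence
$$\varepsilon:=(1+2/d)^{2j}-1=O(j/d)=o(\log^{-2}n).\tag{2}$$
All error terms below are uniform over the vertices, paths and cycles involved.

For a fixed graph $H\subseteq K_n$, define the *weight* of an edge set $P$ by
$$w_H(P)=p^{|P\setminus H|}=\Pr(P\subseteq G\mid H\subseteq G).$$
In the next lemma, an $a$–$a$ path means a cycle traversed from $a$ in a specified direction.

**Lemma 3.** *Let $H$ have maximum degree at most $2$, let $a,b$ be vertices, and let $1\le\ell\le2j$. Among the $a$–$b$ paths of length $\ell$ in $K_n$:*

* **(i)** *at most two are contained in $H$;*
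* **(ii)** *those not contained in $H$ have total weight at most $(1+\varepsilon)d^\ell/n$;*
* **(iii)** *those not contained in $H$ but sharing an edge with $H$ have total weight at most $\varepsilon d^\ell/n$.*

*Proof.* A path in $H$ from $a$ of given length is determined by its first step. This gives (i).

To count the paths with exactly $s<\ell$ edges in $H$, choose the positions of these edges and mark the first remaining position. Build the path from both ends towards the marked position. A step in $H$ has at most $2$ choices, any other unmarked step has at most $n$ choices, and the marked step is forced. So these paths have total weight at most
$$\binom\ell s2^sn^{\ell-s-1}p^{\ell-s}=\frac{d^\ell}{n}\binom\ell s\Big(\frac2d\Big)^s.$$
Summing over $s\ge0$ gives (ii), and summing over $s\ge1$ gives (iii). ∎

**Lemma 4.** *Let $1\le\ell\le j$ and $\theta=\min\{d^\ell/n,\,3\log n\}$. Fix $r$ distinct, not necessarily disjoint, unordered pairs of vertices, where $1\le r\le4$. The probability that all these pairs are at distance greater than $\ell$ is at most $(1+o(1))e^{-r\theta}$.*

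*Proof.* Apply Janson's inequality to the paths of length $\ell$ that join one of the pairs. Each pair is joined by $\prod_{i=2}^{\ell}(n-i)$ such paths, so
$$\mu\ge r(1-\ell^2/n)\,d^\ell/n\ge\mu_0:=r(1-\ell^2/n)\,\theta.$$
For each path $P$ in the family, apply Lemma 3(iii) with $H=P$. This gives $\Delta\le\mu\cdot r\varepsilon d^\ell/n\le2\varepsilon\mu^2$. Since $\varepsilon\mu_0^2=o(1)$ by (2),
$$\frac{\mu^2}{\mu+\Delta}\ge\frac{\mu}{1+2\varepsilon\mu}\ge\frac{\mu_0}{1+2\varepsilon\mu_0}=r\theta-o(1).\qquad∎$$

Using Janson's inequality to bound distances is standard. See, for example, [5, Section 2] for fixed $\ell$.

## 3. The upper bound

By (1) and Lemma 4 with $\ell=j$, a given pair is at distance greater than $j$ with probability $o(n^{-2})$. So
$$\text{a.a.s. }G\text{ is connected and }\operatorname{diam}G\le j.\tag{3}$$
The upper bounds in Theorem 1(a)–(c) now follow from a known deterministic fact [8]. The first step of the proof below is also known; see [2].

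**Lemma 5.** *A graph of diameter at most $D$, where $D$ is an integer, has hyperbolicity $\delta\le\lfloor D/2\rfloor$.*

*Proof.* Take $u,v,x,y$ attaining $\delta$, with $S=\rho(u,v)+\rho(x,y)$ the largest sum. The other two sums are at most $S-2\delta$. By the triangle inequality,
$$S\le2\rho(u,x)+\rho(v,x)+\rho(u,y)\le2\rho(u,x)+S-2\delta.$$
So $\rho(u,x)\ge\delta$. By symmetry, all four *sides* $ux,xv,vy,yu$ have length at least $\delta$. Two opposite sides sum to at most $S-2\delta\le2D-2\delta$. Hence some side has integer length $s$ with $\delta\le s\le D-\delta$, and $\delta\le\min\{s,D-s\}\le\lfloor D/2\rfloor$. ∎

## 4. The lower bound

Let $k=k(n)$ be an integer with $1\le k\le j/2$, and put
$$\lambda=\frac{d^{2k-1}}n\le3\log n,\qquad q=\begin{cases}1-p&\text{if }k=1,\\ e^{-\lambda}&\text{if }k\ge2,\end{cases}\qquad m=d^{2k}q.$$
If $k\ge2$, then $d^k\le(3n\log n)^{2/3}$, and in particular $p\lambda=o(1)$. For every $k$ in our range, $d^k\le n$.

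Call a pair of vertices *far* if its distance in $G$ is at least $2k$. This is a decreasing event. For any $r\le4$ distinct pairs,
$$\Pr(\text{all }r\text{ pairs are far})\le(1+o(1))q^r.\tag{4}$$
For $k\ge2$ this is Lemma 4. For $k=1$ the probability is exactly $q^r$.

**Proposition 6.** *If $m\to\infty$, then a.a.s. $\delta(G)\ge k$.*

*Proof.* A *frame* is a sequence $C=(z_0,\dots,z_{4k-1})$ of distinct vertices, regarded as a labelled cycle in $K_n$. Its *corners* are $z_0,z_k,z_{2k},z_{3k}$, and its *diagonals* are the pairs $\{z_0,z_{2k}\}$ and $\{z_k,z_{3k}\}$. Call $C$ *good* if $C\subseteq G$ and both diagonals are far.

For the corners of a good frame, one distance sum is $4k$ and the other two are at most $2k$. So it suffices to show that the number $X$ of good frames is a.a.s. positive.

*First moment.* We claim that
$$\Pr(C\text{ is good}\mid C\subseteq G)\ge(1-o(1))q^2.\tag{5}$$
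For $k=1$ the probability is exactly $q^2$, so let $k\ge2$. A *shortcut* is a path in $K_n$ of length less than $2k$ joining the ends of a diagonal. No shortcut lies in $C$, so each shortcut $P$ has $w_C(P)\le p$. By Lemma 3(ii) and (2), the total weight of the shortcuts is at most
$$2(1+\varepsilon)\sum_{\ell=1}^{2k-1}\frac{d^\ell}n\le\frac{2(1+\varepsilon)\lambda}{1-1/d}=2\lambda+o(1).$$
Apply Harris's inequality to the decreasing events $P\setminus C\not\subseteq G$. Given $C\subseteq G$, the probability that no shortcut is present is at least
$$\prod_P\big(1-w_C(P)\big)\ge\exp\Big(-\frac{1}{1-p}\sum_Pw_C(P)\Big)\ge e^{-2\lambda-o(1)}.$$
This proves (5). There are $(1-o(1))n^{4k}$ frames, so
$$\mathbb EX\ge(1-o(1))d^{4k}q^2=(1-o(1))m^2.$$

*Second moment.* Suppose that frames $C$ and $C'$ have exactly $t\in\{0,1,2\}$ diagonals in common. Both are good precisely when $C\cup C'\subseteq G$ and $4-t$ specified distinct pairs are far. The first event is increasing and the second is decreasing. By Harris's inequality and (4),
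$$\Pr(C\text{ and }C'\text{ are good})\le(1+o(1))\,p^{4k}\,w_C(C')\,q^{4-t}.\tag{6}$$

Fix $C$, and let $W_t$ be the sum of $w_C(C')$ over the frames $C'$ with exactly $t$ diagonals in common with $C$. We bound $W_t$ by Lemma 3(i) and (ii) with $H=C$, noting that weights multiply over edge-disjoint paths.

* For $t=0$ we sum over all frames. There are $n$ choices of starting vertex, and $8k$ frames lie in $C$. So $W_0\le(1+\varepsilon)d^{4k}+8k=(1+o(1))d^{4k}$.
* For $t=1$ there are $8$ ways to choose the common diagonal and place it in $C'$. Then $C'$ consists of two paths of length $2k$ with given ends. As $d^k\le n$, we get $W_1\le8(2+2d^{2k}/n)^2=O(d^{2k})$.
* For $t=2$ there are $8$ ways to choose the corners of $C'$. Then $C'$ consists of four paths of length $k$ with given ends. So $W_2\le8(2+2d^k/n)^4=O(1)$.

Summing (6) over $C'$, and then over the at most $n^{4k}$ frames $C$, gives
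$$\mathbb EX^2\le(1+o(1))\,d^{4k}\Big(d^{4k}q^4+O(d^{2k}q^3)+O(q^2)\Big)=(1+o(1))m^4+O(m^3+m^2).$$
Since $m\to\infty$, we conclude that $\Pr(X>0)\ge(\mathbb EX)^2/\mathbb EX^2\ge 1-o(1)$. ∎

## 5. Proof of Theorem 1

**Parts (a)–(c).** The upper bounds were proved in Section 3. The hypothesis $m\to\infty$ of Proposition 6 holds in each of the following cases.

* If $k=1$, then $m=n^2p^2(1-p)\ge\min\{d^2/2,\ n^2(1-p)/4\}\to\infty$.
* If $2\le k<j/2$, then $\lambda\le3\log n/d=o(1)$, so $m\sim d^{2k}\to\infty$.
* If $2\le k=j/2$, then $\log m=j\log d-d^{j-1}/n$, which tends to infinity under the hypothesis of (c).

Take $k=(j-1)/2$ for (a), $k=j/2-1$ for (b), and $k=j/2$ for (c). When $j=2$, the lower bound in (b) is trivial.

**Part (d).** The number $Z$ of non-edges is binomial with mean tending to $c$, so it converges in distribution to $\mathrm{Poisson}(c)$. The expected number of pairs of non-edges with a common vertex is $O(n^3\cdot n^{-4})$. So a.a.s. the non-edges form a matching, and then $\operatorname{diam}G\le2$.

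In that case, for four distinct vertices, each distance sum equals $2$ plus the number of non-edges among its two pairs. At most one of the three sums exceeds $2$, since pairs from different sums intersect. If a vertex is repeated, the two largest sums are equal. Hence a.a.s. $\delta(G)=\min\{Z,2\}/2$, which gives (d). ∎

## 6. Addendum: proof of Theorem 2

We use the notation of Section 4 with $k=j/2\ge2$. By (3), a.a.s. $\operatorname{diam}G\le2k$.

**Part (a).** Suppose that $\operatorname{diam}G\le2k$ and $\delta(G)=k$. In the proof of Lemma 5, every side then has length at least $k$, and opposite sides sum to at most $S-2k\le2k$. So all sides have length $k$, and $\rho(u,v)=\rho(x,y)=2k$.

Choose a shortest path for each side. Two consecutive sides together form a shortest path, so they meet only at their common corner. If two opposite sides met at a vertex $z$, we would have
$$4k=\rho(u,v)+\rho(x,y)\le\rho(u,z)+\rho(v,z)+\rho(x,z)+\rho(y,z)=2k,$$
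which is impossible. So the four paths form a good frame.

On the other hand, Harris's inequality and (4) give $\mathbb EX\le(1+o(1))m^2$, and $m\to0$ by hypothesis. So a.a.s. $\delta(G)<k$. Since $2\delta(G)$ is an integer, (a) follows.

**Part (b).** On the event $\operatorname{diam}G<2k$, Lemma 5 gives $\delta(G)\le k-1$, and Theorem 1(b) gives equality a.a.s. It remains to consider graphs that have a far pair.

Call a far pair $\{u,v\}$ *witnessed* if some frame $C\subseteq G$ has $z_0=u$, $z_{2k}=v$ and $\rho(z_k,z_{3k})\ge2k-1$. The corners of such a frame show that $\delta(G)\ge k-\frac12$.

Fix $u\ne v$. Let $Y$ be the number of such frames if $\{u,v\}$ is far, and let $Y=0$ otherwise. Put $\nu=d^{2k}/n$, which tends to infinity by (1).

Repeat the proof of (5). For the second diagonal, only paths of length at most $2k-2$ are now forbidden, and their total weight is $O(\lambda/d)=o(1)$. There are $(1-o(1))n^{4k-2}$ frames with $z_0=u$ and $z_{2k}=v$, so
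$$\mathbb EY\ge(1-o(1))\nu^2q.$$
For the second moment, drop the conditions on the second diagonals. Each frame consists of two $u$–$v$ paths of length $2k$. So Harris's inequality, (4) and Lemma 3 give
$$\mathbb EY^2\le(1+o(1))\,q\,\nu^2\big(2+(1+\varepsilon)\nu\big)^2=(1+o(1))\nu^4q.$$
Thus $\{u,v\}$ is a witnessed far pair with probability at least $(1-o(1))q$. By (4), it is far with probability at most $(1+o(1))q$.

Let $N$ count the far pairs, let $N'\le N$ count the witnessed ones, and put $M=\binom n2q$. We have shown that $\mathbb EN'\sim\mathbb EN\sim M$. By (4), also $\mathbb E(N')^2\le\mathbb EN^2\le(1+o(1))(M^2+M)$.

* If $M\to\infty$, that is, if $2\log n-\lambda\to\infty$, then a.a.s. $N'>0$ by the second moment inequality.
* If $M=O(1)$, then $\mathbb E(N-N')=o(1)$, so a.a.s. $N'=N$.

Every subsequence has a further subsequence of one of these two kinds. Hence $\Pr(N>0,\ N'=0)\to0$, which proves (b). ∎

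When $j\ge4$ is even and $d^{j-1}/n-j\log d$ stays bounded, the two theorems give $\delta(G)\in\{(j-1)/2,\ j/2\}$ a.a.s. We have not computed the limiting probabilities of these two values.

## References

1. B. Bollobás, *Random Graphs*, 2nd ed., Cambridge University Press, 2001, Chapter 10.
2. N. Cohen, D. Coudert and A. Lancin, On computing the Gromov hyperbolicity, *ACM J. Exp. Algorithmics* 20 (2015).
3. A. C. Gilbert and J.-H. Yim, Hyperbolicity, slimness, and minsize, on average, arXiv:2412.05746.
4. T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.
5. P. Hegarty and D. Zhelezov, Can connected commuting graphs of finite groups have arbitrarily large diameter?, arXiv:1204.5456.
6. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
7. Y. Li and L. Shi, Geodesic cycles in random graphs, *Discrete Math.* 341 (2018).
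8. D. Mitsche and P. Prałat, On the hyperbolicity of random graphs, *Electron. J. Combin.* 21(2) (2014), P2.39; arXiv:1401.5678.
9. O. Narayan, I. Saniee and G. H. Tucci, Lack of hyperbolicity in asymptotic Erdős–Rényi sparse random graphs, arXiv:1009.5700.
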